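\documentclass{amsart}
\usepackage{amssymb}
\title{Grothendieck rings and Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lv}{\mathcal{L}_{\rm v}}
\newcommand{\Lr}{\mathcal{L}_{\rm ring}}
\newcommand{\Lo}{\mathcal{L}_{\rm or}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\begin{abstract}
The Grothendieck ring of definable sets of a valued field detects Hensel's
lemma. We prove that the class of the line is nilpotent for every valued field
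that is not henselian, and that the whole ring vanishes if, in addition, the
value group is not divisible. When the residue field is algebraically closed of
characteristic zero we prove a converse: the field is henselian if and only if
it carries an Euler characteristic equal to $1$ on the line. We also prove that
an ordered field carries an Euler characteristic if and only if it is real
closed.
\end{abstract}
\maketitle

\section{Introduction}
The Grothendieck ring $K_0(\mathcal M,\cL)$ of a first order structure goes back
to \cite{KS} and \cite{DL}. Its homomorphisms to nonzero rings are the Euler
characteristics on the definable sets. It is zero exactly when some definable set
is in definable bijection with itself minus a point. For fields with an ordering
or a valuation, the ring is known to be
\begin{quote}
$\Z$ for real closed fields \cite{vdD},\\
nonzero for algebraically closed valued fields of residue characteristic zero
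\cite{HK} and for real closed fields with a convex valuation \cite{Yin},\\
zero for $\Z$-valued fields with an angular component map in the language
\cite{CH},\\
zero for $\Q_p$, for $\F_q((t))$, and for iterated Laurent series fields over
them \cite{CH}, \cite{C}.
\end{quote}
Kraj\'{\i}\v{c}ek and Scanlon \cite{KS} raised the problem of deciding which
fields admit Euler characteristics. The constructions cited above, and the
general integration theory of \cite{SV}, all start from a henselian or real
closed field. We show that these hypotheses are forced, apart from one
degenerate case in which the line is null.

Write $\Lr$ for the language of rings, $\Lv$ for $\Lr$ with a predicate for the
valuation ring, and $\Lo$ for $\Lr$ with an ordering. Parameters are allowed in
all definitions. Our main result holds in every characteristic and uses no
angular component map.

\begin{theorem}\label{thm:hensel}
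Let $K$ be a valued field that is not henselian, and let $\cL$ be any expansion
of $\Lv$.
\begin{itemize}
\item[(i)] The class $[K]$ is nilpotent in $K_0(K,\cL)$. In fact $[K]^n=0$
whenever the valuation has more than one prolongation to some extension of
degree $n$.
\item[(ii)] If the value group is not divisible, then $K_0(K,\cL)=0$, and for
some $N$ there is an $\Lv$-definable bijection $K^N\to K^N\setminus\{0\}$. If
moreover $K$ is imperfect, one can take $N=1$.
\end{itemize}
\end{theorem}

The next two theorems treat the classical residue fields.

\begin{theorem}\label{thm:closed}
Let $K$ be a valued field whose residue field is algebraically closed of
characteristic zero. The following are equivalent:
\begin{itemize}
\item[(a)] $K$ is henselian;
\item[(b)] there is a ring homomorphism $\chi:K_0(K,\Lv)\to\Z$ with
$\chi([K])=1$;
\item[(c)] $[K]$ is not nilpotent in $K_0(K,\Lv)$.
\end{itemize}
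If the value group is not divisible, they are also equivalent to
$K_0(K,\Lv)\neq0$.
\end{theorem}

\begin{theorem}\label{thm:residue}
Let $K$ be a valued field with residue field $k$.
\begin{itemize}
\item[(i)] If $k$ is finite and the value group is not divisible, then
$K_0(K,\Lv)=0$.
\item[(ii)] If $k$ is real closed, then $K_0(K,\Lv)\neq0$ if and only if $K$ is
real closed.
\end{itemize}
\end{theorem}

Thus a $\Z$-valued field whose residue field is $\C$, $\R$ or finite has an Euler
characteristic if and only if it is elementarily equivalent to $\C((t))$. For
ordered fields the answer is complete.

\begin{theorem}\label{thm:ordered}
An ordered field $K$ satisfies $K_0(K,\Lo)\neq0$ if and only if it is real closed.
\end{theorem}

These results apply in $\Lr$ as soon as the valuation or the ordering is
definable. In a formally real field with finitely many square classes, every
ordering is a finite union of square classes. So $K_0(K,\Lr)=0$ for all such
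fields except the real closed ones. This covers $\R((t_1))\cdots((t_n))$, for
which the vanishing in \cite[Theorem 3]{C} uses an angular component map.

For another example, close $\C(t)$ under those square roots that exist in
$\C((t))$. The resulting field $K$ is not henselian, since $1+t$ is not a cube in
it. Its valuation ring consists of the $x$ for which $1+tx^2$ is a square. Hence
$K_0(K,\Lr)=0$, whereas $K_0(\C((t)),\Lr)\neq0$.

The central new calculation is proposition \ref{prop:two}: a field $F$ with two
incomparable definable valuations satisfies $[F]=0$. It comes from cutting up the
projective plane according to both valuations at once. Deducing henselianity by
excluding two valuations on a finite extension is the strategy used by Johnson
\cite{J} for NIP fields of positive characteristic. Lemma \ref{lem:group} is a
version, allowing a kernel, of the theorem of Boissonneau, Stout and Vermeulen
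\cite{BSV} that non-divisible ordered abelian groups have trivial Grothendieck
ring. Partitions like the one in its proof already occur in \cite{CH} and
\cite{C}. The Euler characteristic in theorem \ref{thm:closed} is built on the
integral of Hrushovski and Kazhdan \cite{HK}, and is modelled on the motivic
Serre invariant \cite{LS}.

We do not classify all valued fields with an Euler characteristic. In particular,
we do not know whether the Grothendieck ring can be nonzero for a non-henselian
field with divisible value group, and we do not decide whether it is zero for
$\overline{\F}_p((t))$.

\subsection{Valued fields}\label{sect:valued}
For a valued field $K$ we write $v$ for the valuation, $\Gamma$ for the value
group, $R$ for the valuation ring, $M$ for its maximal ideal, and $k$ for the
residue field. The field is henselian if $v$ has only one prolongation to each
finite extension.

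We use the following facts from \cite[Section 3.2]{EP}. Let $R_1,\dots,R_s$ be
pairwise incomparable valuation rings of a field, with maximal ideals $M_i$ and
residue fields $k_i$, and put $B=\bigcap_iR_i$. Then $R_i$ is the localization of
$B$ at $M_i\cap B$, and the map $B\to\prod_ik_i$ is surjective (weak
approximation). The prolongations of $R$ to a finite extension of $K$ form such a
family, and for them $B$ is the integral closure of $R$.

\subsection{Hahn series fields}\label{sect:hahn}
For a field $k$ and an ordered abelian group $\Gamma$, the field $k((t^\Gamma))$
consists of the series $\sum a_\gamma t^\gamma$ with coefficients in $k$ and
well-ordered support in $\Gamma$. It is henselian, with residue field $k$ and
value group $\Gamma$. Suppose that $k$ is algebraically closed of characteristic
zero. Then $k((t^\Gamma))$ is algebraically closed if $\Gamma$ is divisible. By
the theorems of Kaplansky and of Ax, Kochen and Ershov, every henselian field
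with residue field $k$ and value group $\Gamma$ embeds elementarily in
$k((t^\Gamma))$. See \cite{vdD2} for the model theory of valued fields used in
this paper.

\subsection{Grothendieck rings}\label{sect:groth}
Definable sets up to definable bijection form a semiring under disjoint union and
Cartesian product. The Grothendieck ring is the associated ring, and $[X]$ is the
class of $X$. Expanding the language, or passing to an elementary extension,
induces a homomorphism of Grothendieck rings. We identify an extension $F$ of
degree $n$ of a field $K$ with $K^n$, so that $[F]=[K]^n$. We regard $\PP^n(F)$
as a definable set by writing it as a disjoint union of affine spaces.

If $K_0(K,\cL)=0$, there is a definable bijection $X\sqcup\{\mathrm{pt}\}\to X$
for some definable $X$. Embed $X\sqcup\{\mathrm{pt}\}$ in some $K^N$, sending the
point to $0$, and extend the bijection by the identity. This gives a definable
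bijection $K^N\to K^N\setminus\{0\}$. Suppose that $K$ has characteristic $p$ and
that $a\in K$ is not a $p$-th power. Then $(x,y)\mapsto x^p+ay^p$ is injective,
so every definable set embeds in $K$ and one can take $N=1$, as in \cite{C}.

\section{Languages of Denef--Pas and semialgebraic sets}\label{sect:semi}
This section is needed only for the implication (a)$\Rightarrow$(b) of theorem
\ref{thm:closed}. Let $k$ be algebraically closed of characteristic zero, let
$\Gamma\neq0$, and put $K=k((t^\Gamma))$. Choose a divisible,
$|\Gamma|^+$-saturated ordered group $\Gamma'\supset\Gamma$, and put
$\Omega=k((t^{\Gamma'}))$. The leading term defines a map
\[
\rv:\Omega^\times\to\RV=k^\times\times\Gamma',
\]
which identifies $\RV$ with the quotient of $\Omega^\times$ by the $1$-units.

A subset of $\Omega^n\times\RV^m$, or a map between such sets, is called
\emph{semialgebraic} if it is definable in the algebraically closed valued field
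$\Omega$ with parameters from $K$. A semialgebraic subset of $\Omega^n$ is a
Boolean combination of conditions $v(f(x))\le v(g(x))$ with $f,g\in K[x]$, so it
makes sense in every valued field extending $K$. In $\Omega$, the residue field
and the value group are stably embedded, as a pure field and a pure ordered
group. Definable maps from subsets of $k^m$ to $\Gamma'$ have finite image.

The group $\Theta=\mathrm{Hom}(\Gamma'/\Gamma,k^\times)$ acts on the valued field
$\Omega$ by
\[
\theta\Big(\sum a_\gamma t^\gamma\Big)=\sum\theta(\gamma)a_\gamma t^\gamma .
\]
Its fixed points are $K$ in $\Omega$, and $k^\times\times\Gamma$ in $\RV$. We call
these points \emph{rational}. Semialgebraic maps commute with $\Theta$, so they
send rational points to rational points.

We use Pas's theorem \cite{Pas} in the following form. An angular component map
is a homomorphism $\ac$ from the multiplicative group of a valued field to that
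of its residue field which agrees with the residue map on units; one puts
$\ac(0)=0$. Consider the theory of henselian fields of residue characteristic
zero with such a map. Modulo this theory, every formula in field variables $x$ is
equivalent to a Boolean combination of residue field formulas in terms
$\ac(f(x))$ and value group formulas in terms $v(f(x))$, with $f\in\Z[x]$.

\begin{lemma}\label{lem:qe}
\begin{itemize}
\item[(i)] Every $\Lv$-definable subset of $K^n$ has the form
$\{x\in K^n\mid v(f(x))\in D\}$, for a semialgebraic map
$f:\Omega^n\to(\Omega^\times)^r$ and a set $D\subset\Gamma^r$.
\item[(ii)] If $\phi:X\to X'$ is an $\Lv$-definable bijection in $K$, then $X$ has
a finite definable partition such that, on each part, $\phi$ is the restriction
of a semialgebraic bijection.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K^*$ be a $|K|^+$-saturated elementary extension of $K$, with residue field
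$k^*$ and value group $\Gamma^*$. We first prove the following.
\begin{quote}
$(*)$ Let $a,b$ be tuples from $K^*$, and let $\sigma:K(a)\to K(b)$ be an
isomorphism of valued fields over $K$ with $\sigma(a)=b$. If the map induced on
value groups is elementary in $\Gamma^*$, then $a$ and $b$ have the same
$\Lv$-type over $K$.
\end{quote}
The map induced by $\sigma$ on residue fields extends to an automorphism
$\bar\sigma$ of $k^*$. Since $(k^*)^\times$ is divisible, $K^*$ has an angular
component map $\ac$. The homomorphism $\bar\sigma\circ\ac\circ\sigma^{-1}$ on
$K(b)^\times$ agrees with the residue map on units. Again by divisibility, it
extends to an angular component map $\ac'$ on $K^*$. Now
$\ac'(\sigma c)=\bar\sigma(\ac(c))$ for all $c\in K(a)$. By Pas's theorem, $a$
satisfies in $(K^*,\ac)$ the same formulas over $K$ as $b$ does in $(K^*,\ac')$.
This proves $(*)$.

By $(*)$ and compactness, every $\Lv$-formula over $K$ is equivalent to a value
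group formula in terms $v(f_1(x)),\dots,v(f_s(x))$, with $f_j\in K[x]$. Fix a
nonzero $\gamma_0\in\Gamma$. Replace each $f_j$ by two functions. The first is
$f_j$ where $f_j\ne0$, and $1$ elsewhere. The second is $1$ where $f_j\neq0$, and
$t^{\gamma_0}$ elsewhere. This gives (i).

For (ii), let $a$ be a point of $X$ in $K^*$ and let $c$ be a coordinate of
$\phi(a)$. Then $c$ is the only realization of its type over $K(a)$. If $c$ were
transcendental over $K(a)$, then, by the previous paragraph, every formula over
$K(a)$ true of $c$ would hold on a ball around $c$. So $c$ is algebraic over
$K(a)$.

Let $F\subset K^*$ be the henselization of $K(a)$, and let $A$ be its relative
algebraic closure in $K^*$. As $K^*$ is henselian and $k^*$ is algebraically
closed, $A$ contains the maximal unramified extension of $F$. The inertia group
of $F$ is tame, and it is central in the absolute Galois group of $F$ because $F$
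contains all roots of unity. Hence $A/F$ is Galois. Every $\sigma\in\Gal(A/F)$
satisfies $v\circ\sigma=v$, so $(a,c)$ and $(a,\sigma c)$ have the same type by
$(*)$. Therefore $c\in F$.

Elements of the henselization of $K(a)$ are definable over $K(a)$ in any
algebraically closed valued field containing it. So $\phi(a)$ is the value at $a$
of a semialgebraic map. By symmetry, $a$ is the value at $\phi(a)$ of a
semialgebraic map. Hence some semialgebraic bijection sends $a$ to $\phi(a)$, and
(ii) follows by compactness.
\end{proof}

Finally we recall two results of Hrushovski and Kazhdan
\cite[Section 4 and Theorem 8.8]{HK}. Consider pairs $(Y,\pi)$, where
$Y\subset\RV^m$ is semialgebraic and $\pi:Y\to\RV^n$ is a semialgebraic map with
finite fibers. Put
\[
\mathfrak L(Y,\pi)=\{(x,y)\in(\Omega^\times)^n\times Y\mid\rv(x)=\pi(y)\},
\qquad \RV^{>0}=\{y\in\RV\mid v(y)>0\}.
\]
\begin{itemize}
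\item[(A)] Let $X\subset\Omega^N$ and $h:X\to\RV^r$ be semialgebraic. There is a
semialgebraic bijection from $X$ to a finite disjoint union of sets
$\mathfrak L(Y_i,\pi_i)$, under which $h$ becomes a function of $y\in Y_i$ alone.
\item[(B)] Form the Grothendieck semiring of the pairs $(Y,\pi)$, graded by $n$,
modulo the congruence generated by $[\{1\}]_1=[\mathrm{pt}]_0+[\RV^{>0}]_1$. The
class of $\sum_i[Y_i,\pi_i]$ in this quotient depends only on $X$ up to
semialgebraic bijection, and is additive and multiplicative in $X$.
\end{itemize}
We need only the following consequence of (B). Let $e$ be a $\Z$-valued function
on the semialgebraic subsets of the $\RV^m$. Suppose that it is additive,
multiplicative and invariant under semialgebraic bijections, and that
$e(\RV^{>0})=0$. Then $X\mapsto\sum_ie(Y_i)$ is well defined, additive,
multiplicative and invariant under semialgebraic bijections.

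\section{Calculations of Grothendieck rings}
In lemmas \ref{lem:group} and \ref{lem:one} and in proposition \ref{prop:two} we
work in an arbitrary structure, and classes are taken in its Grothendieck ring.

\begin{lemma}\label{lem:group}
Let $G$ be a definable abelian group. Let $w:G\to\Gamma$ be a homomorphism onto an
ordered abelian group such that the relation $w(x)\le w(y)$ is definable, and let
$U$ be its kernel. If $\Gamma$ is not divisible, then $[G]$ and $[U]$ are
nilpotent.
\end{lemma}

\begin{proof}
Write $G$ multiplicatively and put $g=[G]$. For $\delta\in\Gamma\otimes\Q$ put
\[
c(\delta)=[\{x\in G\mid w(x)>\delta\}],\qquad
\bar c(\delta)=[\{x\in G\mid w(x)\ge\delta\}].
\]
These sets are definable. Their classes depend only on $\delta$ modulo $\Gamma$,
and they coincide when $\delta\notin\Gamma$.

Given weights $\delta_0,\dots,\delta_n\in\Gamma\otimes\Q$, view $G^n$ as the
quotient of $G^{n+1}$ by the diagonal. Partition it according to the first index
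$i$ at which $w(x_i)-\delta_i$ is minimal. Normalizing $x_i=1$ on the $i$-th
part, we obtain
\begin{equation}\label{eq:weights}
g^n=\sum_{i=0}^n\ \prod_{j<i}c(\delta_j-\delta_i)\prod_{j>i}\bar c(\delta_j-\delta_i).
\end{equation}
The weights $(0,\delta)$ give $g=\bar c(\delta)+c(-\delta)$. The weights
$(0,\delta,\delta)$ then give
\[
g^2=\bar c(\delta)^2+c(-\delta)\big(\bar c(0)+c(0)\big)
=\bar c(\delta)^2+c(-\delta)g .
\]
Substituting $g=\bar c(\delta)+c(-\delta)$, we find that
$\bar c(\delta)\,c(-\delta)=0$ for all $\delta$. In particular,
\[
[U]^2=\big(\bar c(0)-c(0)\big)^2=\big(\bar c(0)+c(0)\big)^2=g^2 .
\]

Since $\Gamma$ is not divisible, some $\delta$ has order $\ell\ge2$ modulo
$\Gamma$. For the weights $0,\delta,\dots,(\ell-1)\delta$, every term of
\eqref{eq:weights} equals $P=\prod_{j=1}^{\ell-1}c(j\delta)$. So
$g^{\ell-1}=\ell P$. But $P^2=\prod_{j=1}^{\ell-1}c(j\delta)c(-j\delta)=0$. Hence
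$g$ is nilpotent, and so is $[U]$.
\end{proof}

A \emph{cell} of dimension $d$ in $\PP^n(k)$ is the complement of a hyperplane in
a linear subspace of dimension $d$; for $d=0$ it is a point. The space $\PP^n(k)$
is a disjoint union of cells, one of each dimension $0,\dots,n$. The group
$\GL_{n+1}(k)$ is transitive on the cells of a given dimension. For
$I\subset\{1,\dots,n\}$ we have the cell
\[
S_I=\{(1:x_1:\dots:x_n)\mid x_j=0\mbox{ for }j\notin I\}
\]
of dimension $|I|$. Let $R$ be a valuation ring of a field $F$ with residue field
$k$. The preimage of $S_I$ under the reduction map $\PP^n(F)\to\PP^n(k)$ is a
product of $n$ factors: the $j$-th one is $R$ if $j\in I$, and $M$ otherwise.

\begin{lemma}\label{lem:one}
Let $F$ be a definable field with a definable valuation ring $R$. Then
\[
[R]+[M]=[F]+1\qquad\mbox{and}\qquad[R][M]=[F].
\]
\end{lemma}

\begin{proof}
Since $\GL_{n+1}(R)\to\GL_{n+1}(k)$ is onto, the preimage of any cell of dimension
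$d$ in $\PP^n(k)$ has class $[R]^d[M]^{n-d}$. For $n=1$ and $n=2$ this gives
\[
[F]+1=[R]+[M],\qquad[F]^2+[F]+1=[R]^2+[R][M]+[M]^2 .
\]
Subtract the second equality from the square of the first.
\end{proof}

\begin{proposition}\label{prop:two}
Let $F$ be a definable field with two definable valuation rings $R_1$ and $R_2$,
neither of which contains the other. Then $[F]=0$.
\end{proposition}

\begin{proof}
Let $r_i:\PP^n(F)\to\PP^n(k_i)$ be the two reduction maps. By weak approximation,
any $g_1\in\GL_{n+1}(k_1)$ and $g_2\in\GL_{n+1}(k_2)$ are the reductions of a
single matrix $g$ with entries in $R_1\cap R_2$. Its determinant is a unit in
both rings. So $g$ is a definable permutation of $\PP^n(F)$ with
$r_i\circ g=g_i\circ r_i$ for $i=1,2$. It follows that, for cells
$S\subset\PP^n(k_1)$ and $T\subset\PP^n(k_2)$, the class of
\[
r_1^{-1}(S)\cap r_2^{-1}(T)
\]
depends only on $n$, $\dim S$ and $\dim T$. We may therefore compute it with
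$S=S_I$ and $T=S_J$, for any $I$ and $J$ of the right sizes. It is then a product
of $n$ of the classes
\[
a=[R_1\cap R_2],\quad b=[R_1\cap M_2],\quad c=[M_1\cap R_2],\quad d=[M_1\cap M_2].
\]

Take $n=1$. Fix a cell for one of the valuations, and decompose the projective
line over the other residue field into its two cells. This gives
\begin{equation}\label{eq:line}
[R_1]=a+b,\quad[M_1]=c+d,\quad[R_2]=a+c,\quad[M_2]=b+d.
\end{equation}

Now take $n=2$. The sets $R_2\times R_2$ and $M_2\times M_2$ are the preimages
under $r_2$ of cells of dimension $2$ and $0$. Decomposing $\PP^2(k_1)$ into its
three cells gives
\[
[R_2]^2=a^2+ac+c^2,\qquad[M_2]^2=b^2+bd+d^2 .
\]
Comparison with \eqref{eq:line} shows that $ac=bd=0$.

Next, $R_1\times M_1=r_1^{-1}(S_{\{1\}})$. Decompose $\PP^2(k_2)$ into its three
cells. Those of dimension $2$ and $0$ contribute $ac$ and $bd$. The cell of
dimension $1$ contributes $ad$ if we compute with $J=\{1\}$, and $bc$ if we
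compute with $J=\{2\}$. Thus
\[
[R_1][M_1]=ac+ad+bd=ac+bc+bd .
\]
By \eqref{eq:line} we also have $[R_1][M_1]=ac+ad+bc+bd$. Hence $bc=ad=0$, and
$[R_1][M_1]=0$. By lemma \ref{lem:one}, $[F]=0$.
\end{proof}

In the other direction, we have the following construction.

\begin{proposition}\label{prop:euler}
Let $k$ be algebraically closed of characteristic zero, let $\Gamma\ne0$, and put
$K=k((t^\Gamma))$. There is a ring homomorphism $\chi:K_0(K,\Lv)\to\Z$ with
$\chi([K])=1$.
\end{proposition}

\begin{proof}
We keep the notation of section \ref{sect:semi}. Let $\chi_k$ be the usual Euler
characteristic of constructible sets over $k$. It is additive, multiplicative,
invariant under constructible bijections and constructible in families, and
$\chi_k(k^\times)=0$.

\smallskip\emph{Step 1: subsets of $\RV^m$.}
Let $Y\subset\RV^m=(k^\times)^m\times\Gamma'^m$ be semialgebraic. Its fiber
$Y_\gamma$ over $\gamma\in\Gamma'^m$ is a constructible subset of $(k^\times)^m$.
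We claim that the set
\[
E=\{\gamma\in\Gamma'^m\mid\chi_k(Y_\gamma)\ne0\}
\]
is finite. A point $\gamma$ lies in $E$ exactly when, for some $y\in\RV^m$ of
value $\gamma$, the set $\{z\in(k^\times)^m\mid zy\in Y\}$ has nonzero $\chi_k$.
So $E$ is definable in $\Omega$, and hence in the ordered group $\Gamma'$.

Suppose that $\gamma\notin(\Gamma\otimes\Q)^m$. There is a $\Q$-linear map
$\lambda:\Gamma'\to\Q$ vanishing on $\Gamma$ such that
$\lambda(\gamma)=(a_1,\dots,a_m)$ is a primitive integer vector. Given
$z\in k^\times$, compose $\lambda$ with a homomorphism $\Q\to k^\times$ sending
$1$ to $z$. The result is an element of $\Theta$. It preserves $Y$, and acts on
$Y_\gamma$ as multiplication by $(z^{a_1},\dots,z^{a_m})$. After a monomial change
of coordinates, $Y_\gamma$ is therefore the product of $k^\times$ and a
constructible set, so $\gamma\notin E$. Thus $|E|\le|\Gamma|$, and $E$ is finite
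by the saturation of $\Gamma'$.

We can now define
\[
e(Y)=\sum_{\gamma\in\Gamma^m}\chi_k(Y_\gamma).
\]
Only rational points enter this sum. The function $e$ is additive and
multiplicative, it is $1$ on a rational point, and $e(\RV)=e(\RV^{>0})=0$.

Let $Z\subset\RV^{m+m'}$ be the graph of a semialgebraic bijection $Y\to Y'$, and
fix $\gamma\in\Gamma^m$. The images of the points of $Y$ of value $\gamma$ are
rational and take only finitely many values. So $Y_\gamma$ is in constructible
bijection with the disjoint union of the finitely many nonempty sets
$Z_{(\gamma,\gamma')}$, where $\gamma'\in\Gamma^{m'}$. Hence $e(Y)=e(Z)$. By
symmetry, $e(Y)=e(Y')$.

\smallskip\emph{Step 2: semialgebraic sets.}
For semialgebraic $X\subset\Omega^n$, put $\chi_0(X)=\sum_ie(Y_i)$, with the $Y_i$
as in (A). By (B), $\chi_0$ is well defined, additive, multiplicative and
invariant under semialgebraic bijections. It has two further properties.
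\begin{itemize}
\item[(P1)] If $X$ has no rational point, then $\chi_0(X)=0$.
\item[(P2)] Let $f:X\to(\Omega^\times)^r$ be semialgebraic, and for
$\delta\in\Gamma^r$ put $X_\delta=\{x\in X\mid v(f(x))=\delta\}$. Then
$\chi_0(X_\delta)=0$ for all but finitely many $\delta$, and
$\chi_0(X)=\sum_\delta\chi_0(X_\delta)$.
\end{itemize}
For (P1), note that a rational point of $Y_i$ lifts to a rational point of
$\mathfrak L(Y_i,\pi_i)$, and so gives one of $X$. For (P2), apply (A) to
$h=\rv\circ f$ and replace each $Y_i$ by the graph of $h$ on it. Then $X_\delta$
corresponds to the parts of the $Y_i$ on which the last $r$ coordinates have
value $\delta$. So (P2) is a regrouping of the finite sums that define the
$e(Y_i)$.

\smallskip\emph{Step 3: definable sets.}
Let $X\subset K^n$ be $\Lv$-definable. Choose a presentation $(f,D)$ of $X$ as in
lemma \ref{lem:qe}(i), and put
\[
\chi(X)=\sum_{\delta\in D}\chi_0\big(\{x\in\Omega^n\mid v(f(x))=\delta\}\big).
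\]
This is a finite sum by (P2).

Let $(f',D')$ be another presentation, and let $W_{\delta,\delta'}$ be the set of
$x\in\Omega^n$ with $v(f(x))=\delta$ and $v(f'(x))=\delta'$. By (P2), the two
candidates for $\chi(X)$ are the sums of $\chi_0(W_{\delta,\delta'})$ over the
pairs with $\delta\in D$, and over the pairs with $\delta'\in D'$. By (P1), only
those $W_{\delta,\delta'}$ that contain a rational point $x$ contribute. For
these, both conditions say that $x\in X$. So $\chi(X)$ is well defined.

Two subsets of $K^n$ can be presented with the same $f$, so $\chi$ is additive.
Presentations of $X$ and $X'$ combine to one of $X\times X'$, so $\chi$ is
multiplicative.

It remains to prove invariance under a definable bijection $\phi:X\to X'$. By
lemma \ref{lem:qe}(ii) we may assume that $\phi$ is the restriction of a
semialgebraic bijection $\tilde\phi:\tilde X\to\tilde X'$. Fix a nonzero
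$\gamma_0\in\Gamma$. Choose a presentation $(f,D)$ of $X$ in which the last
coordinate of $f$ is $1$ on $\tilde X$ and $t^{\gamma_0}$ elsewhere, and in which
$D\subset\Gamma^{r-1}\times\{0\}$. Define $f'$ to be $f\circ\tilde\phi^{-1}$ on
$\tilde X'$ and $(1,\dots,1,t^{\gamma_0})$ elsewhere. Since $\tilde\phi$ and its
inverse preserve rational points, $(f',D)$ is a presentation of $X'$. For each
$\delta\in D$, the map $\tilde\phi$ is a bijection between the fibers of
$v\circ f$ and of $v\circ f'$ over $\delta$. Hence $\chi(X)=\chi(X')$.

Finally, $\chi$ is $1$ on a point, and
$\chi(K)=\chi_0(\{0\})+\chi_0(\Omega^\times)=1+e(\RV)=1$.
\end{proof}

\section{The proofs of theorems 1, 2, 3 and 4}

\begin{proof}[Proof of theorem \ref{thm:hensel}]
It suffices to work in $\Lv$. Let $F$ be an extension of $K$ of degree $n$ on
which $R$ has prolongations $R_1,\dots,R_s$, with $s\ge2$. We check that they are
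definable in $K$.

Their intersection $B$ is the integral closure of $R$ in $F$. It is the set of
roots in $F$ of monic polynomials of degree $n$ over $R$, so it is definable. By
weak approximation there is $u\in B$ with $u\in1+M_1$ and $u\in M_j$ for all
$j>1$. An element $y\in B$ lies outside $M_1$ if and only if $uy+1-u$ is a unit
of $B$. So $M_1\cap B$ is definable, and therefore so is $R_1$, which is the
localization of $B$ at this ideal. The same argument applies to $R_2$.

The rings $R_1$ and $R_2$ are incomparable. Proposition \ref{prop:two} gives
$[K]^n=[F]=0$, which proves (i).

Suppose now that $\Gamma$ is not divisible. Lemma \ref{lem:group}, applied to
$v:K^\times\to\Gamma$, shows that $[K]-1$ is nilpotent. Since $[K]$ is nilpotent
too, so is $1$, and the ring is zero. The bijections are obtained as in section
\ref{sect:groth}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:closed}]
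Assume (a). If the valuation is trivial, then $K=k$ and we take $\chi=\chi_k$.
Otherwise $K$ embeds elementarily in $k((t^\Gamma))$, and (b) follows from
proposition \ref{prop:euler}. Clearly (b) implies (c), and (c) implies (a) by
theorem \ref{thm:hensel}(i). Moreover (c) implies $K_0(K,\Lv)\ne0$. When $\Gamma$
is not divisible, this in turn implies (a), by theorem \ref{thm:hensel}(ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:residue}]
If $k$ is finite, put $m=|k^\times|$ and $U=1+M$. Then $[U]=[M]$. If $k$ is real
closed, put $m=2$ and let $U$ be the definable group of units with positive
residue. Comparing the residue with $1$ partitions $U$ into $1+M$, the set $1+U$,
and the set of inverses of elements of $1+U$. So in this case $[U]=[M]+2[U]$,
that is, $[U]=-[M]$.

In both cases $G=\{ux^m\mid u\in U,\ x\in K^\times\}$ is a definable group, and
$v$ maps it onto $m\Gamma$ with kernel $U$. Suppose that $\Gamma$ is not
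divisible. Then $m\Gamma\cong\Gamma$ is not divisible either, so $[U]$ is
nilpotent by lemma \ref{lem:group}. Hence $[M]$ is nilpotent, and by lemma
\ref{lem:one} so is $[K]$. But $[K]-1$ is nilpotent by lemma \ref{lem:group}.
Therefore $K_0(K,\Lv)=0$. This proves (i).

Now let $k$ be real closed and suppose that $K_0(K,\Lv)\ne0$. We have just seen
that $\Gamma$ is divisible. Moreover $[R]=[M]+2[U]=-[M]$, so $[K]=-1$ by lemma
\ref{lem:one}. By theorem \ref{thm:hensel}(i), $K$ is henselian. A henselian field
with real closed residue field and divisible value group is real closed.

Conversely, suppose that $K$ and $k$ are real closed. Then $R$ is convex, and $K$
has a $\Z$-valued Euler characteristic, by \cite{Yin} if the valuation is
nontrivial and by \cite{vdD} otherwise.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:ordered}]
Real closed fields have the o-minimal Euler characteristic \cite{vdD}. Conversely,
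suppose that $K_0(K,\Lo)\neq0$, and let $\tilde K$ be the real closure of $K$.

Let $L\subset\tilde K$ be a finite extension of $K$. Every element of $\tilde K$
is definable over $K$, so quantifier elimination in $\tilde K$ shows that the
ordering of $L$ is definable in $K$. Apply lemma \ref{lem:group} to the identity
map of the ordered multiplicative group $L^{>0}$. The kernel has class $1$, which
is not nilpotent. Hence $L^{>0}$ is divisible, for every such $L$.

The rest is the Galois theory of hereditarily euclidean fields, compare
\cite{PZ}. Let $\tau$ be the conjugation of $\tilde K(i)$ over $\tilde K$. Let
$N/K$ be a finite Galois extension containing $i$, and put $L=N\cap\tilde K$. An
element of $\Gal(N/K)$ that commutes with $\tau$ maps $L$ to itself. It preserves
the ordering of $L$, whose positive elements are the nonzero squares. Being of
finite order, it is trivial on $L$. So the centralizer of $\tau$ in $\Gal(N/K)$ is
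$\{1,\tau\}$.

This has two consequences. First, every abelian extension of $K$ lies in $K(i)$,
so $K(i)$ contains all roots of unity. Second, $\tau$ acts without nontrivial
fixed points on $H=\Gal(N/K(i))$. The map $h\mapsto h^{-1}\tau h\tau$ from $H$ to
itself is then injective, hence surjective, and its values are inverted by
$\tau$. So $\tau$ inverts every element of $H$, and $H$ is abelian of odd order.

Suppose that $K(i)$ is not algebraically closed. Then we can choose $N$ with $H$
cyclic of odd prime order $\ell$. Let $h$ generate $H$. By Kummer theory there is
$\beta\in N^\times$ with $h\beta=\zeta\beta$, where $\zeta$ is a primitive
$\ell$-th root of unity. We have
\[
h(\tau\beta)=\tau(h^{-1}\beta)=\tau(\zeta^{-1}\beta)=\zeta\,\tau\beta .
\]
So the positive element $\alpha=\beta\cdot\tau\beta$ of $\tilde K$ satisfies
$h\alpha=\zeta^2\alpha$. Therefore $\alpha\notin K$, while
$\alpha^\ell\in K(i)\cap\tilde K=K$. This contradicts the divisibility of
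$K^{>0}$. Hence $K(i)$ is algebraically closed, and $K$ is real closed.
\end{proof}

\end{document}
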